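# Complete collision kernels for Bogoliubov excitations of Bose–Einstein condensates: When does the 1↔3 operator exist?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Starting from the $N$-body Hamiltonian of a Bose gas with a general smooth pair potential, we prove that the rates of the $1\leftrightarrow2$, $2\leftrightarrow2$ and $1\leftrightarrow3$ collisions of Bogoliubov excitations take the Boltzmann form, in a joint limit of large density, volume and time. We give the kernels in closed form. The last two differ at leading order from those of Gust and Reichl and of Tran and Pomeau. For potentials with an analytic Fourier transform, we show that the $1\leftrightarrow3$ kernel vanishes if and only if the gas is one-dimensional and the interaction is a contact interaction. For every other such potential in one dimension, if the dispersion is strictly convex, the only equilibria are Bose–Einstein distributions.

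## I. INTRODUCTION

The kinetic theory of dilute quantum gases began with Nordheim [1]. Once a condensate has formed, the colliding objects are Bogoliubov's quasiparticles [2], whose number is not conserved. Kirkpatrick and Dorfman [3] obtained a kinetic equation for them, and Zaremba, Nikuni and Griffin [4] coupled such an equation to the motion of the condensate. These theories contain two operators, $C_{12}$ and $C_{22}$. Gust and Reichl [5] added an operator $C_{31}$ for $1\leftrightarrow3$ collisions. Tran and Pomeau [6] recovered all three, for a contact interaction, from a short formal expansion of the Liouville equation.

Three points remain to be settled.

- *The kernels.* Four excitations can interact through one quartic vertex or through two cubic vertices. Both amplitudes have order $1/N$, but [5,6] keep only the first. The need for the second is known in phonon hydrodynamics [7,8].
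- *The derivation.* Chen and Hott [9] rigorously obtained the three-excitation operator as a correction of order $1/N$, for times up to order $(\log N)^2$. Dereziński and Pettinari [10] computed the corresponding damping rates perturbatively. We know of no rigorous derivation of the $1\leftrightarrow3$ rate.
- *The existence of $C_{31}$.* In one dimension, quasiparticle decay has been computed for three-body forces [11,12] and for dipolar forces [13]. It is absent in the integrable Lieb–Liniger model [12,14]. We know of no result that determines all the pair potentials for which it is absent.

This paper addresses the three points together. We set $\hbar=m=1$. Let $n$ be the density, and let $w$ be $n$ times the Fourier transform of the pair potential, so that a contact interaction has $w\equiv gn$. Put

$$
\epsilon_p=\tfrac12|p|^2,\qquad \omega_p=|p|\sqrt{w(p)+\tfrac14|p|^2},\qquad S_p=\epsilon_p/\omega_p,\qquad c=\sqrt{w(0)} .
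$$

The homogeneous kinetic equation is

$$
\partial_tf=C_{12}[f]+C_{22}[f]+C_{31}[f]. \tag{1}
$$

With $\tilde f=1+f$ and $\langle\chi,C\rangle=\int\chi\,C\,dp/(2\pi)^d$, the operators are

$$
\langle\chi,C_{12}\rangle=\frac{\pi}{n}\int|T^{12}|^2\delta(\omega_1-\omega_2-\omega_3)(\chi_1-\chi_2-\chi_3)\big[\tilde f_1f_2f_3-f_1\tilde f_2\tilde f_3\big]d\mu, \tag{2}
$$

$$
\langle\chi,C_{22}\rangle=\frac{\pi}{4n^2}\int|T^{22}|^2\delta(\omega_1+\omega_2-\omega_3-\omega_4)(\chi_1+\chi_2-\chi_3-\chi_4)\big[\tilde f_1\tilde f_2f_3f_4-f_1f_2\tilde f_3\tilde f_4\big]d\mu, \tag{3}
$$

$$
\langle\chi,C_{31}\rangle=\frac{\pi}{3n^2}\int|T^{31}|^2\delta(\omega_1-\omega_2-\omega_3-\omega_4)(\chi_1-\chi_2-\chi_3-\chi_4)\big[\tilde f_1f_2f_3f_4-f_1\tilde f_2\tilde f_3\tilde f_4\big]d\mu. \tag{4}
$$

Here $d\mu$ is the product of the measures $dp_i/(2\pi)^d$ over all momenta but one, which is fixed by momentum conservation.

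To write the kernels, we call each excitation in a collision a *leg*. We give it the sign $\sigma_i=1$ if it is absorbed and $\sigma_i=-1$ if it is emitted, and we put $k_i=\sigma_ip_i$ and $\nu_i=\sigma_i\omega_{p_i}$. For a set $I$ of legs, $k_I$ and $\nu_I$ are the corresponding sums, and $\mathbf c_I=\nu_Ik_I/|k_I|^2$. For a pair $I=\{i,j\}$, let $\mathbf s_I$ be the projection of $\mathbf c_i+\mathbf c_j$ on the direction of $k_I$, and let

$$
\Gamma_I=\mathbf c_i\cdot\mathbf c_j+\tfrac14k_i\cdot k_j,\qquad
F_I=\Gamma_I+\mathbf c_I\cdot(\mathbf c_i+\mathbf c_j)-\tfrac14|k_I|^2,\qquad
D_I=\frac{\nu_I^2-\omega_{k_I}^2}{|k_I|^2}.
$$

Then

$$
T^{12}=\sqrt{S_1S_2S_3}\,(\Gamma_{12}+\Gamma_{13}+\Gamma_{23}). \tag{5}
$$

With the appropriate signs $\sigma_i$, both $T^{22}$ and $T^{31}$ equal $\sqrt{S_1S_2S_3S_4}\,M$, where

$$
M=\frac14\sum_{i=1}^4|k_i|^2+\sum_{I=12,13,14}\left[\frac{F_IF_{I^c}}{D_I}-\mathbf s_I\cdot\mathbf s_{I^c}\right]. \tag{6}
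$$

Our results are the following.

- The integrands of (2)–(4), with the kernels (5)–(6), are the limits of the collision rates of the $N$-body system (Theorems 1 and 2).
- For analytic $w$, the kernel $T^{31}$ vanishes identically if and only if $d=1$ and $w$ is constant (Theorem 3). In that case the kernel of [5,6] is nowhere zero.
- If $d=1$ and $\omega$ is strictly convex, only $C_{31}$ remains in (1). For analytic $w$, either every distribution is stationary, or the only equilibria are Bose–Einstein distributions (Theorem 4).

The proof of Theorem 3 uses collisions with two soft phonons. Such amplitudes were expressed through the dispersion relation, and shown to vanish in integrable models, in [15,16]. Related restrictions follow from Kamchatnov's asymptotic integrability [17], and the use of resonant amplitudes to test integrability goes back to Zakharov and Schulman [18]. The new step here is the converse: vanishing of the amplitude determines the potential.

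We close with the limits of these results. Theorem 2 concerns transition probabilities at times up to a small power of $N$. We do not prove that (1) holds over the full kinetic time. As in [5,6], the passage from the rates to (1) assumes that the state stays quasi-free. Moreover, for $d\ge2$, $M$ can have poles corresponding to two successive real $1\leftrightarrow2$ collisions. We identify the integrands of (3)–(4) away from these poles and do not treat the subtraction needed at them.

## II. THE QUANTUM SYSTEM AND THE BOGOLIUBOV TRANSFORMATION

Consider $N$ bosons on a torus of side $L$ and volume $V=L^d$, with $n=N/V$ and momenta in $(2\pi/L)\mathbb Z^d$. The Hamiltonian is

$$
H_N=\sum_p\epsilon_pa_p^\dagger a_p+\frac1{2N}\sum_{p,q,k}w(k)\,a^\dagger_{p+k}a^\dagger_{q-k}a_qa_p .
$$

Throughout, $w$ is independent of $N$ and $L$ and satisfies

**(A)** $w$ is real, smooth, bounded and radial, with $w(0)>0$ and $w(p)>-|p|^2/4$.

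In statements about $H_N$ we also take $w$ to be a Schwartz function. The kernels are defined for every $w$ satisfying (A).

We remove the condensate exactly, as in [19]. Forgetting the occupation of the zero mode identifies the $N$-particle space with the subspace $\mathcal N\le N$ of the Fock space over nonzero momenta, where $\mathcal N=\sum_{p\neq0}a_p^\dagger a_p$. From now on, all operators carry nonzero momenta. Define $\varrho_k=\sum_pa^\dagger_{p+k}a_p$ and

$$
\hat A=\sum_pw(p)a_p^\dagger a_p,\quad
\hat B=\frac12\sum_pw(p)a_p^\dagger a_{-p}^\dagger,\quad
\hat C=\sum_{k\ne0}w(k)a_{-k}^\dagger\varrho_k,\quad
\hat D=\frac12\sum_{k\ne0}w(k):\!\varrho_k\varrho_{-k}\!: ,
$$

with normal ordering in the $a$'s. Let $\kappa_j=(1-(\mathcal N+j)/N)_+$. Up to a constant,

$$
H_N=\sum_p\epsilon_pa_p^\dagger a_p+\hat A\kappa_0+\big(\hat B\sqrt{\kappa_0\kappa_1}+\text{h.c.}\big)+N^{-1/2}\big(\hat C\sqrt{\kappa_0}+\text{h.c.}\big)+N^{-1}\hat D. \tag{7}
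$$

The expansion of (7) begins with $H_2+N^{-1/2}H_3+N^{-1}H_4$, where

$$
H_3=\hat C+\hat C^\dagger,\qquad H_4=\hat D-\hat A\mathcal N-\big(\hat B(\mathcal N+\tfrac12)+\text{h.c.}\big).
$$

The transformation

$$
a_p=u_pb_p-v_pb_{-p}^\dagger,\qquad u_p-v_p=S_p^{1/2},\qquad u_p+v_p=S_p^{-1/2}
$$

gives $H_2=\sum_p\omega_pb_p^\dagger b_p$, after we discard another constant. We write $|\mathbf n\rangle$ for the eigenvector with $n_p$ excitations in the mode $p$.

## III. NEW FORMS OF THE COLLISION KERNELS

### A. Direct and exchange amplitudes

A collision has $\ell=3$ or $4$ legs, with $k_i\ne0$ and $\sum k_i=0$. It is *resonant* if $\Delta=\sum\nu_i$ vanishes. A four-leg collision is *admissible* if $k_I\ne0$ and $|\nu_I|\neq\omega_{k_I}$ for every pair $I$. Every three-leg collision is called admissible.

An absorbed leg corresponds to the operator $b_{p_i}$, and we set $(\alpha_i,\beta_i)=(u_{p_i},-v_{p_i})$. An emitted leg corresponds to $b^\dagger_{p_i}$, and we set $(\alpha_i,\beta_i)=(-v_{p_i},u_{p_i})$. Thus $\alpha_i$ and $\beta_i$ are the coefficients of this operator in $a_{k_i}$ and $a^\dagger_{-k_i}$.

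Let $m_{ij}=\alpha_i\beta_j+\alpha_j\beta_i$. For distinct modes, the coefficients of the corresponding monomials in $H_3$ and $\hat D$ are

$$
X(1,2,3)=\sum_{\rm cyclic}w(k_1)(\alpha_1+\beta_1)m_{23},\qquad
Y=\sum_{I=12,13,14}w(k_I)\,m_Im_{I^c}.
$$

For three legs we put $T=X$. For an admissible four-leg collision we put

$$
T=Y+\sum_{|I|=2}\frac{X(I,\bar r)\,X(I^c,r)}{\nu_I-\omega_{k_I}}. \tag{8}
$$

The sum has six terms. In each of them, $\bar r$ is an emitted leg and $r$ is an absorbed leg, both of momentum $k_I$.

For $w\equiv gn$, the kernels $K$ of [6] are related to ours by $X=2gnK^{1,2}$, by $Y=2gnK^{2,2}$, and by $Y=-3gnK^{3,1}$ once $K^{3,1}$ is averaged over the three emitted legs. Hence [5,6] correspond to dropping the sum in (8).

### B. Closed form

**Theorem 1.** *For admissible resonant collisions, $T$ is given by (5) if $\ell=3$, and by $\sqrt{S_1S_2S_3S_4}\,M$ if $\ell=4$.*

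The proof is in Appendix A. The formulas are unchanged by reflection and by reversal of the collision. Under $k\to\lambda k$ and $w\to\lambda^2w(\cdot/\lambda)$, $M$ is multiplied by $\lambda^2$. For collinear momenta, (6) reduces to

$$
M=\sum_{I=12,13,14}\frac{F_IF_{I^c}}{D_I}-2\sum_{i<j}\Gamma_{ij}. \tag{9}
$$

The exchange terms matter even for particle-like excitations. Take $w\equiv gn$ small and a resonant decay $p\to q_1+q_2+q_3$. Then $v_q=gn/|q|^2+O((gn)^2)$. The $1\leftrightarrow2$ vertices are $2gn+O((gn)^2)$, and the $0\leftrightarrow3$ vertices are $O((gn)^2)$. Since $\epsilon_{q_i}+\epsilon_{q_j}-\epsilon_{q_i+q_j}=-q_i\cdot q_j$, (8) gives

$$
T^{31}=-2(gn)^2\left[\sum_j\frac1{|q_j|^2}+\sum_{i<j}\frac2{q_i\cdot q_j}\right]+O\big((gn)^3\big), \tag{10}
$$

as long as the denominators stay away from zero. Only the first sum comes from $Y$.

## IV. THE QUANTUM LIOUVILLE EQUATION AND THE COLLISION RATES

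Let $\Pi$ be the projection onto $\mathcal N\le N$, and let $\Psi_{\mathbf n}=\Pi|\mathbf n\rangle$. These $N$-body vectors satisfy $\sum_{\mathbf n}|\Psi_{\mathbf n}\rangle\langle\Psi_{\mathbf n}|=1$ on the $N$-particle space, so they describe a measurement of the occupation numbers.

Let $f$ be smooth away from $0$, with $0\le f(p)\le C|p|^{-1}(1+|p|)^{-d}$. Take the $n_p$ to be independent geometric variables with means $f(p)$, and write $\mathbb E$ for the expectation. Then $\rho_0=\mathbb E|\Psi_{\mathbf n}\rangle\langle\Psi_{\mathbf n}|$ is the quasi-free state with distribution $f$, restricted to $N$ atoms. Its trace tends to $1$ in the regime below. It evolves by $i\partial_t\rho=[H_N,\rho]$.

Fix numbers $\ell_+,\ell_-\ge1$ of absorbed and emitted legs, with $\ell=\ell_++\ell_-\in\{3,4\}$. For a collision $\mathbf p$, let $\mathbf n^{\mathbf p}$ be the occupation numbers after it. The collision rate per unit volume, weighted by a function $\varphi$, is

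$$
\mathcal R_t(\varphi)=\frac1{\ell_+!\,\ell_-!}\,\frac1{tV}\sum_{\mathbf p}\varphi(\mathbf p)\,\mathbb E\big|\langle\Psi_{\mathbf n^{\mathbf p}},e^{-itH_N}\Psi_{\mathbf n}\rangle\big|^2 .
$$

A term is zero if $\mathbf n^{\mathbf p}$ has a negative entry.

**Theorem 2.** *Let $w$ be a Schwartz function satisfying (A). Let $\varphi$ be smooth and compactly supported in the set of admissible collisions whose group velocities $\nabla\omega_{p_i}$ are not all equal. There is $\varepsilon>0$, depending only on $d$, such that for large $L$ and $2\le t\le L\le N^\varepsilon$,*

$$
n^{\ell-2}\mathcal R_t(\varphi)=\frac{2\pi}{\ell_+!\,\ell_-!}\int\varphi\,|T|^2\,\delta(\Delta)\prod_{\sigma_i=1}f_i\prod_{\sigma_i=-1}\tilde f_i\;d\mu+O\!\left(\frac{\ln t}t+\frac tL\right). \tag{11}
$$

*The error constant depends only on $w$, $f$ and $\varphi$.*

The proof is in Appendix B. It uses no closure assumption, and the error tends to zero when $1\ll t\ll L$.

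## V. THE KINETIC EQUATION

Weighting each rate in (11) by the change of $\sum_p\chi(p)n_p$, and adding each process to its reverse, gives the integrands of (2)–(4). We now ask when the last one is nonzero. We write $\omega(P)$ for the dispersion as a function of $P=|p|$.

**Theorem 3.** *Assume (A), and suppose either that $w$ is real analytic or that $\omega'(P)>c$ for all $P>0$. Then $T^{31}$ vanishes on all admissible resonant collisions if and only if $d=1$ and $w$ is constant.*

Appendix C proves sufficiency, and Appendix D proves necessity. The analytic case includes every exponentially decaying potential satisfying (A).

A Schwartz function satisfying (A) is never constant. The nonzero amplitudes found in Appendix D occur at unequal group velocities. Therefore, for every Schwartz $w$ covered by Theorem 3, the $N$-body gas has a strictly positive limiting $1\leftrightarrow3$ rate whenever $f>0$.

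**Theorem 4.** *Let $d=1$, assume (A), and let $\omega$ be strictly convex on $(0,\infty)$. Then there are no resonant $1\leftrightarrow2$ collisions, the resonant $2\leftrightarrow2$ collisions leave the momenta unchanged, and all resonant $1\leftrightarrow3$ collisions are admissible.*

*If $w$ is constant, $C_{31}=0$. If $w$ is analytic and not constant, the following hold.*

1. *$T^{31}\ne0$ almost everywhere on the resonant manifold.*
2. *The collisional invariants in $C^1(\mathbb R\setminus\{0\})$ are exactly the linear combinations of $\omega_p$, $p$ and $\operatorname{sgn}p$.*
3. *For positive $f\in C^1(\mathbb R\setminus\{0\})$, the entropy production $\langle\ln(1+1/f),C_{31}[f]\rangle$ lies in $[0,\infty]$. It vanishes if and only if*

$$
f(p)=\frac1{e^{\beta(\omega_p-\zeta p)}-1},\qquad\beta>0,\quad|\zeta|\le c. \tag{12}
$$

The proof is in Appendix E.

The convexity hypothesis holds for $w=c^2h(ap)$, where $h\ge0$ is an even Schwartz function, $h(0)=1$, and $a$ is small. Indeed, put $y=p^2$ and $Z(y)=w+y/4$. Then

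$$
\omega''=pZ^{-1/2}\big(3Z'+2yZ''-yZ'^2/Z\big).
$$

Since $Z'=\frac14+O(a^2)$, $yZ''=O(a^2)$ and $y/Z\le4$, the bracket is at least $\frac12-O(a^2)$. Thus Theorem 4 covers short-range Gaussian potentials.

Choosing $h=1$ near the origin gives a contact interaction with an ultraviolet cutoff: $w=gn$ for $|k|\le k_0$. By Appendix E, a resonant decay with $|p|\le k_0/2$ involves only momenta and momentum transfers of modulus at most $k_0$. Theorems 2 and 3 then show that the limit in (11) is zero for these decays. In contrast, $Y=-gn\sum(u_1u_j+v_1v_j)(u_kv_l+v_ku_l)$, summed over the three splittings $\{1j\},\{kl\}$, is strictly negative. The kernel of [5,6] therefore does not give the rate of the $N$-body system.

## VI. APPENDICES

### Appendix A: Proof of Theorem 1

We identify $-T$ with a stationary value and compute that value in density and phase variables. The device of nilpotent amplitudes is taken from [20].

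Let $\xi_i$ be commuting variables with $\xi_i^2=0$, and put $E_I=\prod_{i\in I}\xi_ie^{i(k_i\cdot x-\nu_it)}$. Consider

$$
\psi=1+\sum_{I\ne\emptyset}\alpha_IE_I,\qquad\tilde\psi=1+\sum_{I\neq\emptyset}\beta_IE_I,\qquad\eta=\tilde\psi\psi-1 .
$$

The one-index coefficients are those of Section III, and the others are free. With $\mathsf wE_I=w(k_I)E_I$, set

$$
\mathcal L=i(\tilde\psi-1)\partial_t\psi-\tfrac12\nabla\tilde\psi\cdot\nabla\psi-\tfrac12\eta\,\mathsf w\eta .
$$

Let $\mathcal S$ be the coefficient of $\xi_1\cdots\xi_\ell$ in $\mathcal L$. Since the collision is resonant, total derivatives do not contribute to $\mathcal S$.

There is no linear term in $\mathcal L$, so the coefficients with $\ell$ indices do not enter $\mathcal S$. Those with $\ell-1$ indices also drop out, because each leg solves the linearized equations

$$
\nu_i(\alpha_i+\beta_i)=\epsilon_i(\alpha_i-\beta_i),\qquad \nu_i(\alpha_i-\beta_i)=(\epsilon_i+2w(k_i))(\alpha_i+\beta_i).
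$$

For $\ell=3$, this gives $\mathcal S=-X$. For $\ell=4$, write $(\alpha_I,\beta_I)=z_I(u,-v)+z_I'(-v,u)$ for each pair $I$, with $u,v$ evaluated at $k_I$. Then

$$
\mathcal S=-Y+\sum_{|I|=2}\Big[(\nu_I-\omega_{k_I})z_Iz'_{I^c}-z_IX(I^c,r)-z'_{I^c}X(I,\bar r)\Big].
$$

By admissibility, this quadratic polynomial has a unique stationary point. Its value there is $-T$.

Now write $\psi=\sqrt{1+\eta}\,e^{i\theta}$ and $\tilde\psi=\sqrt{1+\eta}\,e^{-i\theta}$. All series terminate. On the two-index coefficients this substitution is an invertible affine map, so it preserves the stationary value. Up to total derivatives,

$$
\mathcal L=-\eta\,\partial_t\theta-\tfrac12(1+\eta)(\nabla\theta)^2-\frac{(\nabla\eta)^2}{8(1+\eta)}-\tfrac12\eta\,\mathsf w\eta .
$$

Leg $i$ contributes $\sqrt{S_i}$ to $\eta$ and $\sqrt{S_i}\,\mathbf c_i$ to $\nabla\theta$. We absorb $\sqrt{S_i}$ into $\xi_i$. The cubic part is $-\frac12\eta(\nabla\theta)^2+\frac18\eta(\nabla\eta)^2$, which gives (5) at once.

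For four legs, the quartic part $-\frac18\eta^2(\nabla\eta)^2$ contributes $\frac12\sum_{i<j}k_i\cdot k_j=-\frac14\sum|k_i|^2$.

Consider the splitting $12|34$. Put $K=|k_{12}|$, $e=k_{12}/K$, $C=\nu_{12}/K$ and $s_I=e\cdot\mathbf s_I$. Denote the coefficients of $(\eta,\nabla\theta)$ by $(x,ye)$ for the pair $12$ and by $(x',y'e)$ for the pair $34$. They contribute

$$
C(xy'+x'y)-yy'-\big(w(k_{12})+\tfrac14K^2\big)xx'-x'\big(\Gamma_{12}-\tfrac14K^2\big)-x\big(\Gamma_{34}-\tfrac14K^2\big)-y's_{12}-ys_{34}.
$$

Stationarity in $y,y'$ gives $y=Cx-s_{12}$ and $y'=Cx'-s_{34}$, and leaves

$$
D_{12}xx'-x'F_{12}-xF_{34}+s_{12}s_{34}.
$$

The stationary value is $s_{12}s_{34}-F_{12}F_{34}/D_{12}$. Adding the three splittings and the quartic part gives $-M$. ∎

### Appendix B: Proof of Theorem 2

The method is an expansion around the Bogoliubov dynamics, as in [21], with the dependence on $L$ and $t$ kept polynomial. Below, $K$ denotes exponents that depend only on $d$.

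*Step 1: operator bounds.* Let $\mathcal N_b=\sum b_p^\dagger b_p$. Let $\mathcal D$ consist of the vectors with boundedly many excitations whose wave functions decrease rapidly in the momenta. Call an operator $O$ *tame* if it preserves $\mathcal D$, changes $\mathcal N_b$ by a bounded amount, and satisfies

$$
\|O\Phi\|\le CL^K\|(\mathcal N_b+1)^K\Phi\| .
$$

Sums and products of tame operators are tame.

By (A), $|u_p|\le CL^{1/2}$ and $\sum|v_p|\le CL^{d+1/2}$. The part of $\varrho_k$ with coefficients $u_{p+k}u_p$ is the second quantization of an operator of norm at most $CL$. Its other coefficients have absolute sum at most $CL^{d+1}$. Thus $a_k$, $a_k^\dagger$, $\varrho_k$ and $\mathcal N$ are tame, uniformly in $k$.

Since $\sum|w(k)|\le CL^d$, the operators $\hat A,\hat B,\hat C,\hat D$, their adjoints, $H_3$ and $H_4$ are tame. The rapid decrease of $w$ and $v_p$ ensures that they preserve $\mathcal D$, and that $\mathcal D$ lies in the domain of the kinetic energy.

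*Step 2: expansion of the evolution.* Formula (7) extends $H_N$ to the whole Fock space, and the extension commutes with $\Pi$. For all values of $\mathcal N$,

$$
|\sqrt{\kappa_0}-1|\le\frac{\mathcal N}N,\qquad
\Big|\kappa_0-1+\frac{\mathcal N}N\Big|+\Big|\sqrt{\kappa_0\kappa_1}-1+\frac{\mathcal N+\frac12}N\Big|\le\frac{C(\mathcal N+1)^2}{N^2}.
$$

The operators $\hat A,\hat B,\hat C$ shift $\mathcal N$ by fixed amounts, so these functions of $\mathcal N$ can be moved to the left. Step 1 then yields

$$
\big\|(H_N-H_2-N^{-1/2}H_3-N^{-1}H_4)\Phi\big\|\le CN^{-3/2}L^K\|(\mathcal N_b+1)^K\Phi\|. \tag{13}
$$

Put $H_j(s)=e^{isH_2}H_je^{-isH_2}$ and $\Phi(t)=e^{-itH_2}\big(1+N^{-1/2}O_1+N^{-1}O_2\big)|\mathbf n\rangle$, where

$$
O_1=-i\int_0^tH_3(s)\,ds,\qquad
O_2=-i\int_0^tH_4(s)\,ds-\int_0^t\!\!\int_0^sH_3(s)H_3(s')\,ds'\,ds .
$$

Since $t\le L$, both operators are tame. The terms of order $1$, $N^{-1/2}$ and $N^{-1}$ cancel in $(i\partial_t-H_N)\Phi$. We apply Duhamel's formula to $\Pi\Phi$, and use (13) together with $\|(1-\Pi)\Phi\|\le N^{-2}\|\mathcal N^2\Phi\|$. This gives

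$$
\big\|e^{-itH_N}\Psi_{\mathbf n}-\Phi(t)\big\|\le CN^{-3/2}L^K(1+|\mathbf n|)^K,\qquad |\mathbf n|=\sum n_p. \tag{14}
$$

Moreover, $\mathbb E(1+|\mathbf n|)^K\le CL^{K(d+1)}$, because $\sum f(p)\le CL^{d+1}$.

In an admissible collision, no absorbed momentum equals an emitted one. Hence $\mathbf p\mapsto\mathbf n^{\mathbf p}$ is at most six-to-one. By parity, only $O_{\ell-2}$ connects $\mathbf n$ to $\mathbf n^{\mathbf p}$. Put $\mathcal A_{\mathbf p}=\langle\mathbf n^{\mathbf p}|O_{\ell-2}|\mathbf n\rangle$. By (14) and the Cauchy–Schwarz inequality,

$$
\ell_+!\,\ell_-!\;n^{\ell-2}\mathcal R_t(\varphi)=\frac1{tV^{\ell-1}}\sum_{\mathbf p}\varphi(\mathbf p)\,\mathbb E|\mathcal A_{\mathbf p}|^2+O(N^{-1/2}L^K). \tag{15}
$$

Choose $\varepsilon=1/(2K+2)$. The error is then $O(1/L)$.

*Step 3: matrix elements.* Call $\mathbf p$ *exceptional* if two of the $p_i$ coincide or, when $\ell=4$, if some $p_i$ equals some $k_I$. These are linear conditions of codimension $d$, so the support of $\varphi$ contains $O(V^{\ell-2})$ exceptional lattice points.

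First suppose that $\mathbf p$ is not exceptional. Put

$$
J(a)=\int_0^te^{-ias}ds,\qquad\mathcal B=\prod_{\sigma_i=1}n_{p_i}\prod_{\sigma_i=-1}(n_{p_i}+1).
$$

For $\ell=3$ we have $\mathcal A_{\mathbf p}=-i\sqrt{\mathcal B}\,XJ(\Delta)$.

For $\ell=4$, the operator $\hat D$ contributes $-i\sqrt{\mathcal B}\,YJ(\Delta)$. The other terms of $H_4$ contain at most two quadratic factors, each of zero total momentum. They contribute nothing, because $k_I\ne0$ for all pairs.

Next consider the double integral. In normal order with respect to the $b$'s, $H_3$ is purely cubic, since a linear term would carry zero momentum. In a contributing product of two monomials, four operators are the legs and the other two are $b_r^\dagger$ and $b_r$ for some $r$. These two lie in different monomials, since otherwise the third operator in that monomial would have zero momentum. Thus one monomial contains $b_r^\dagger$ and a pair $I$ of legs, with $r=k_I$. The other contains $b_r$ and $I^c$.

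Their frequencies are $a=\nu_I-\omega_r$ and $a'=\nu_{I^c}+\omega_r$. They satisfy $a+a'=\Delta$, and both are bounded away from zero on the support of $\varphi$. Define

$$
Q(a,a')=\int_0^t\!\!\int_0^se^{-ia's-ias'}ds'\,ds=\frac ia\big(J(\Delta)-J(a')\big).
$$

The two time orderings give

$$
(n_r+1)Q(a,a')+n_rQ(a',a)=Q(a,a')+n_rJ(a)J(a')=\frac iaJ(\Delta)+O(1+n_r).
$$

We multiply by $-\sqrt{\mathcal B}\,X(I,\bar r)X(I^c,r)$, sum over $I$, and use (8):

$$
\mathcal A_{\mathbf p}=-i\sqrt{\mathcal B}\,\Big[TJ(\Delta)+O\Big(1+\sum_In_{k_I}\Big)\Big].
$$

All momenta involved lie in a compact set away from $0$, where the occupation numbers have bounded moments. Hence, for both values of $\ell$,

$$
\mathbb E|\mathcal A_{\mathbf p}|^2=|T|^2|J(\Delta)|^2\prod_{\sigma_i=1}f_i\prod_{\sigma_i=-1}\tilde f_i+O(1+|J(\Delta)|). \tag{16}
$$

For exceptional $\mathbf p$, the same classification of monomials applies. There are boundedly many terms, each time integral is $O(t)$, and so $\mathbb E|\mathcal A_{\mathbf p}|^2=O(t^2)$. These points contribute $O(t/V)$ to (15), as does the main term of (16) evaluated at them.

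*Step 4: the continuum limit.* The gradient of $\Delta$ on $\{\sum k_i=0\}$ vanishes only when all group velocities are equal. Near the support of $\varphi$, the pushforward of $d\mu$ under $\Delta$ therefore has a bounded density. We also have

$$
|J(a)|\le\frac{Ct}{1+t|a|},\qquad\big|\partial_a|J(a)|^2\big|\le\frac{Ct^3}{(1+t|a|)^2}.
$$

Since $t\le L$, the quantity $1+t|\Delta|$ varies by a bounded factor on each lattice cell. It follows that the error in (16) contributes $O(t^{-1}\ln t)$ to (15). It also follows that replacing the sum of the main term by an integral costs $O(t/L)$.

By the coarea formula, this integral equals $\int h(a)\,t^{-1}|J(a)|^2da$ for a smooth compactly supported $h$. It is therefore $2\pi h(0)+O(t^{-1}\ln t)$, which proves (11). ∎

### Appendix C: The contact interaction in one dimension

This cancellation is the known consequence of integrability [12,14]. We give a direct proof, valid at all momenta.

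Scale to $w\equiv1$. Then $c_i^2-k_i^2/4=1$. With $z_i=c_i+k_i/2$, we have

$$
k_i=z_i-z_i^{-1},\qquad\nu_i=\tfrac12(z_i^2-z_i^{-2}),\qquad\Gamma_{ij}=\tfrac12\big(z_iz_j+(z_iz_j)^{-1}\big).
$$

Let $e_1,\dots,e_4$ be the elementary symmetric polynomials of the $z_i$. Conservation of momentum and energy gives $e_1=e_3/e_4$ and $e_2=e_2/e_4$.

If $e_4=1$, the polynomial with roots $z_i$ is palindromic. Since $z_1\neq\pm1$, some other root $z_j$ equals $1/z_1$. Then $k_1+k_j=0$, which is not admissible. Therefore $e_2=0$, and $\sum\Gamma_{ij}=\frac12(e_2+e_2/e_4)=0$.

For the splitting $12|34$, put $s=z_1+z_2$, $x=z_1z_2$ and $r=s^2/x$. Define $s',x',r'$ similarly from $z_3,z_4$. We have

$$
k_{12}=\frac{s(x-1)}x=-\frac{s'(x'-1)}{x'}\neq0,\qquad c_{12}=\frac{(s^2-2x)(x+1)}{2sx}.
$$

Substitution in the definitions gives

$$
F_{12}=r-1,\qquad F_{34}=r'-1,\qquad D_{12}=-k_1k_2\frac{r-1}r,\qquad k_1k_2=\frac{(x+1)^2}x-r .
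$$

The condition $e_2=0$ reads $ss'=-(x+x')$. Combining it with the two expressions for $k_{12}$, we find

$$
r=\frac{(x+x')(x'-1)}{x'(x-1)},\qquad r'-1=\frac{x^2-x'}{x(x'-1)},\qquad k_1k_2=\frac{(x^2-x')(1+xx')}{xx'(x-1)}.
$$

Both factors in the last numerator are nonzero, since $k_1k_2\ne0$. Consequently,

$$
\frac{F_{12}F_{34}}{D_{12}}=-\frac{r(r'-1)}{k_1k_2}=-\frac{z_1z_2+z_3z_4}{1+e_4}.
$$

Summing over the three splittings in (9) gives $M=-e_2/(1+e_4)=0$. ∎

### Appendix D: Necessity in Theorem 3

Suppose that $T^{31}$ vanishes on all admissible resonant collisions, and scale to $c=1$. We first use collinear collisions, which exist in every dimension, to show that $w\equiv1$.

*Step 1: two soft phonons.* Put $U(q)=\sqrt{w(q)+q^2/4}$, a smooth even function. Fix $P>0$ with $\gamma=\omega'(P)>1$, and consider the legs

$$
\begin{aligned}
(k_1,\nu_1)&=(P-s,\ \omega(P-s)),&(k_2,\nu_2)&=(-P-s,\ -\omega(P+s)),\\
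(k_3,\nu_3)&=(q_3,\ q_3U(q_3)),&(k_4,\nu_4)&=(q_4,\ -q_4U(q_4)).
\end{aligned}
$$

For small $s$, the implicit function theorem solves the conservation laws uniquely near $q_3=q_4=0$. The solution is odd in $s$, and

$$
q_3=(1+\gamma)s+O(s^3),\qquad q_4=(1-\gamma)s+O(s^3).
$$

For $s>0$ this is a $3\to1$ collision.

Below, $U$, $W=w(P)=U^2-P^2/4$ and the derivatives of $\omega$ are evaluated at $P$. We have $PU'=\gamma-U$, and

$$
c_1=U-U's+O(s^2),\quad c_2=U+U's+O(s^2),\quad c_3=1+O(s^2),\quad c_4=-1+O(s^2).
$$

As $s\to0$, it follows that

$$
\sum_{i<j}\Gamma_{ij}\to W-1,\qquad F_{12}\to W+2\gamma U,\qquad F_{34}\to-1,\qquad D_{12}\to\gamma^2-1. \tag{17}
$$

For the splitting $13|24$,

$$
k_{13}=P+\gamma s+O(s^3),\quad\nu_{13}=\omega+s+\tfrac12\omega''s^2+O(s^3),\quad c_{13}=U+\frac sP(1-\gamma U)+O(s^2).
$$

With $R=W+1+P^2/2$, we obtain

$$
F_{13}=W+2U+\frac sP(1-\gamma)(R+2U)+O(s^2),
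$$

$$
F_{24}=W-2U-\frac sP(1+\gamma)(R-2U)+O(s^2),
$$

$$
D_{13}=\frac{2U(1-\gamma^2)s}P\left[1+\frac sP\left(\frac{P\omega''}2+\frac{1+\gamma^2}{2U}-2\gamma\right)+O(s^2)\right].
$$

Replacing $s$ by $-s$ exchanges legs 1 and 2 and reverses all signs. It therefore turns this splitting into $14|23$. In particular, the collision is admissible for small $s\ne0$, and the two poles in $s$ cancel. The sum of the two terms tends to twice the constant Laurent coefficient of $F_{13}F_{24}/D_{13}$, namely

$$
\frac1{U(1-\gamma^2)}\left[(W-R)(4U+2\gamma W)+(4U^2-W^2)\left(\frac{P\omega''}2+\frac{1+\gamma^2}{2U}\right)\right].
$$

Combining this with (9) and (17) gives

$$
(1-\gamma^2)\lim_{s\to0}M=\frac{4U^2-W^2}{2U}\,P\gamma'+G(P,U,\gamma), \tag{18}
$$

where $\gamma'=\omega''$ and

$$
G=W+2\gamma U-2(W-1)(1-\gamma^2)-(2+P^2)\Big(2+\frac{\gamma W}U\Big)+\frac{(4U^2-W^2)(1+\gamma^2)}{2U^2}.
$$

*Step 2: a differential equation.* By hypothesis, the right side of (18) vanishes wherever $\gamma>1$. If $\omega'>c$, this covers all $P>0$.

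If instead $w$ is analytic, the right side is analytic on $(0,\infty)$. Since $\omega\sim P^2/2$ at infinity, $\gamma>1$ on some interval, so it again vanishes for all $P>0$.

Thus, wherever $4U^2\ne W^2$,

$$
PU'=\gamma-U,\qquad P\gamma'=\Theta(P,U,\gamma):=-\frac{2UG}{4U^2-W^2}. \tag{19}
$$

By Appendix C, the functions $(U_0,\gamma_0)$ belonging to $w\equiv1$ solve the same system. Both solutions tend to $(1,1)$ as $P\to0$.

*Step 3: uniqueness.* At $P=0$,

$$
G=U^2-4-2(U^2-1)(1-\gamma^2)+\tfrac12(4-U^2)(1+\gamma^2).
$$

At the point $(0,1,1)$ we therefore have $G=0$, $\partial_UG=0$ and $\partial_\gamma G=3$. Hence $\partial_U\Theta=0$ and $\partial_\gamma\Theta=-2$ there.

Put $x=U-U_0$ and $y=\gamma-\gamma_0$. By the mean value theorem, as $P\to0$,

$$
\frac P2\frac d{dP}(x^2+y^2)=-x^2+xy-2y^2+o(1)(x^2+y^2).
$$

The right side is nonpositive for small $P$. So $x^2+y^2$ is nonnegative and nonincreasing there, with limit zero at the origin. It must vanish near the origin.

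Along $(U_0,\gamma_0)$ we have $4U_0^2-W^2=3+P^2>0$, so (19) is a regular system for $P>0$. Ordinary uniqueness gives $U=U_0$ everywhere. This means $w\equiv1$.

*Step 4: the dimension.* Suppose that $d\ge2$ and $w\equiv gn$. By scaling, we may take $gn$ as small as we wish. In a coordinate plane, choose $q_1=q_2=(1,0)$ and $q_3=(-\frac12,1)$.

Since $\sum_{i<j}q_i\cdot q_j=0$, the decay into these momenta is resonant at $gn=0$. There, the derivative of $\Delta$ with respect to the first component of $q_3$ equals $2$. Hence resonant collisions persist nearby for small $gn$, and they are admissible because no $q_i\cdot q_j$ vanishes.

The bracket in (10) tends to $2+\frac45+2-4-4=-\frac{16}5$. Thus $T^{31}\ne0$, a contradiction, and $d=1$. ∎

### Appendix E: Proof of Theorem 4

*Kinematics.* The even function $\omega$ is strictly convex on $\mathbb R$, with $\omega(0)=0$. On $(0,\infty)$, $\omega'$ increases from $c$ to $\infty$.

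Hence $\omega(p+q)-\omega(p)-\omega(q)$ is positive if $pq>0$ and negative if $pq<0$. There is thus no $1\leftrightarrow2$ resonance. The function $p\mapsto\omega(p)+\omega(K-p)$ is strictly convex and symmetric about $K/2$, so $2\leftrightarrow2$ resonances are trivial.

Consider a resonant decay of $p>0$ into three excitations. Superadditivity excludes three positive momenta. If at most one were positive, it would be at least $p$, which violates energy conservation. The products are therefore $q_1,q_2,-r$ with $q_1,q_2,r>0$, and

$$
\omega(q_1+q_2-r)-\omega(r)-\omega(q_1)-\omega(q_2)=0 .
$$

The left side has a negative derivative in $r$ on $(0,q_1+q_2)$. It is positive at $r=0$ and negative at $r=\min(q_1,q_2)$. There is thus exactly one solution $r(q_1,q_2)$, and it lies in $(0,\min(q_1,q_2))$.

It follows that $q_j<p$ and $q_1+q_2<2p$, and that no $k_I$ vanishes. As there are no $1\leftrightarrow2$ resonances, the collision is admissible. For constant $w$, Appendix C now gives $C_{31}=0$.

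*Statement 1.* Up to permutations and reflection, the resonant manifold is the graph of $r$ over the connected set $(0,\infty)^2$. If $w$ is analytic, so are $r$ and $T^{31}$. By Theorem 3, $T^{31}$ is not identically zero. Its zero set therefore has measure zero.

*Statement 2.* By the kinematics, $\omega$, $p$ and $\operatorname{sgn}p$ are invariants. Conversely, let $\chi\in C^1(\mathbb R\setminus\{0\})$ be an invariant. By statement 1 and continuity,

$$
\chi(q_1+q_2-r)=\chi(q_1)+\chi(q_2)+\chi(-r)
$$

on the whole graph, and the reflected identity holds too.

For $\lambda>1$, define $P_\lambda$ by $\omega'(P_\lambda)=c(\lambda+1)/(\lambda-1)$. As $\lambda$ varies, $P_\lambda$ covers $(0,\infty)$.

Put $q_2=\lambda r$ and divide the resonance condition by $r$. As $r\downarrow0$, its left side tends to $(\lambda-1)\omega'(q_1)-(\lambda+1)c$, which changes sign at $P_\lambda$. Hence there are resonances with $q_2=\lambda r$ and $q_1\to P_\lambda$. It follows that

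$$
\lim_{r\downarrow0}\frac{\chi(\lambda r)+\chi(-r)}r=h(\lambda):=(\lambda-1)\chi'(P_\lambda). \tag{20}
$$

Subtracting two instances of (20) and rescaling $r$, we see that

$$
j(\lambda):=\lim_{r\downarrow0}\frac{\chi(\lambda r)-\chi(r)}r=\frac{h(\lambda\lambda')-h(\lambda')}{\lambda'}\qquad(\lambda,\lambda'>1).
$$

The definition of $j$ gives $j(\lambda\lambda')=j(\lambda')+\lambda'j(\lambda)$. By symmetry in $\lambda$ and $\lambda'$, we get $j(\lambda)=A(\lambda-1)$ for a constant $A$. Therefore $h(\lambda)=A\lambda+B$ for another constant $B$, and (20) becomes

$$
\chi'(P)=\frac{A(\omega'(P)+c)+B(\omega'(P)-c)}{2c}.
$$

The same argument applies on the negative half-line. Thus $\chi$ has one-sided limits and one-sided derivatives at $0$. By (20), $\chi(0^+)+\chi(0^-)=0$.

We can therefore subtract a combination of $\omega$, $p$ and $\operatorname{sgn}p$ so that both limits and both derivatives vanish. For the difference, (20) gives $h\equiv0$, and the same holds after reflection. The difference is then identically zero.

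*Statement 3.* Take $\chi=\ln(1+1/f)$, and put $\mathcal G=\tilde f_1f_2f_3f_4$ and $\mathcal G'=f_1\tilde f_2\tilde f_3\tilde f_4$. The last two factors in (4) become $(\mathcal G-\mathcal G')\ln(\mathcal G/\mathcal G')\ge0$.

The entropy production therefore vanishes exactly when $\chi$ is a collisional invariant. In statement 2, positivity of $\chi$ on both sides of $0$ removes the term $\operatorname{sgn}p$. It also forces $\chi=\beta(\omega_p-\zeta p)$ with $\beta>0$ and $|\zeta|\le c$. Conversely, every such $\chi$ is a positive invariant, since $\omega_p>c|p|$. This is (12). ∎
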